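\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\rp}{{\mathbb R}{\mathbb P}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\da}{\Delta}
\newcommand{\bo}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\wti}{\widetilde}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\tmgn}{TM_{g,n}}
\newcommand{\xgn}{X_{g,n}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Contractibility and torsion of tropical moduli spaces]
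{Moduli spaces of tropical curves with marked points:
contractibility, torsion, and Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the moduli spaces $\tmgn$ of tropical curves of genus $g\geq 1$
with $n$ marked points, which Kozlov has presented as homotopy colimits.
We determine exactly when $\tmgn$ is contractible: this happens if and
only if $g\leq 2$ and $n\leq 2$, or $g=3$ and $n\leq 1$. The main step is
to show that the integral homology of $\tmgn$ has $p$-torsion for every
odd prime $p\leq (g+1)/2$.

We also prove Kozlov's conjecture on the growth of the Euler
characteristic, and find the constant: for each $g$, the ratio
$\chi(\tmgn)/(g+1)^n$ tends to $(1-g)^{g-1}/(2^g(g+1)!)$.
\end{abstract}

\maketitle

\section{Tropical moduli spaces and their homotopy types}

The moduli space $\tmgn$, introduced by Mikhalkin, parametrizes connected
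metric graphs with first Betti number $g$ and with $n$ marked points. It
belongs to tropical geometry, and also to geometric group theory, where
it is known as the moduli space of graphs. No vertex weights are allowed
here. The weighted version is a~different space; see \cite{acp} for
torsion in its homology.

After treating genus $1$ in \cite{tms}, Kozlov proved in \cite{koz} that
$\tmgn$ is homotopy equivalent to a~compact space $\xgn$, which is
a~homotopy colimit over a~generalized simplicial complex $\da_g\cong
X_{g,0}$. He deduced that $X_{2,0}$, $X_{2,1}$, $X_{2,2}$, and $X_{3,0}$
are contractible, and that $X_{2,n}$ is not contractible for $n\geq 4$. He
asked about $X_{2,3}$, and expected contractibility to be rare in general.
On the basis of the cases $g\leq 3$, he conjectured that $\chi(\xgn)$
grows like a~constant multiple of $(g+1)^n$, and asked for the meaning of
the constant.

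Much is now known about the {\it rational} homology of these spaces. It
has been determined for $g\leq 2$ in \cite{chkv}, and by computer in
a~range of further cases; see \cite{hv,oh}, and \cite{gvw} for the present
state. The last paper also reports that Kupers, Miller, and Patzt have
proved the nonvanishing of the Morita classes, which lie in even genus.
Borinsky and Vogtmann \cite{bv} found the asymptotics of $\chi(\da_g)$ for
$g\ra\infty$, and Borinsky and Vermaseren \cite{bve} gave an~effective
formula for $\chi(\xgn)$, with extensive tables. These results exclude
contractibility in many cases. Rational methods cannot decide all of them,
since $X_{2,3}$, $X_{3,1}$, and $X_{5,0}$ are rationally acyclic.

For {\it integral} homology, the closest earlier work is that of Jensen
\cite{jen}. Combined with the later theorem of Galatius \cite{gal}, it
gives $p$-torsion in $H_{4i}(X_{p+1,0})$ and in $H_{4i}(X_{2p-1,1})$ for
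infinitely many primes $p$, which must be large in terms of $i$.

In this paper we settle contractibility for all $g\geq 1$ and $n\geq 0$.
Theorem~\ref{thm:main} states that
\[
\tmgn\text{ is contractible}\quad\Longleftrightarrow\quad
(g\leq 2\text{ and }n\leq 2)\ \text{ or }\ (g=3\text{ and }n\leq 1).
\]

We fix the terminology in Section~\ref{sect:2}. In Section~\ref{sect:3} we
prove Kozlov's conjecture for every genus, in the form
\[
\chi(\tmgn)=\frac{(1-g)^{g-1}}{2^g\,(g+1)!}\,(g+1)^n+O(g^n),
\qquad n\ra\infty.
\]

Section~\ref{sect:4} is the core of the paper. There we show that
$H_*(\xgn;\zz)$ has $p$-torsion for every odd prime $p$, every $g\geq
2p-1$, and every $n$. Moreover, $H_4(\xgn;\zz)$ has torsion for all $g\geq
5$ except possibly $g=8$, and for $i\geq 2$ the group $H_{4i}(\xgn;\zz)$
has torsion for all $g\geq 2i+5$. The idea of obtaining torsion from the
locus of graphs with a~symmetry of order $p$ is Jensen's. He detects it by
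homological stability for $\aut(F_g)$ and $\out(F_g)$. We detect it on
explicit families of graphs, parametrized by symmetric products of
a~Riemann surface. This is what gives access to small primes and to all
genera.

Small genus is treated in Sections~\ref{sect:5} and~\ref{sect:6}. We show
that $X_{2,3}\simeq\Sigma^2\rp^2\vee\Sigma^2\rp^2$, which answers Kozlov's
question, and that $X_{3,1}$ is contractible. The remaining cases of genus
$3$ and $4$ follow from known rational results.

\section{Filtered graphs and Outer space} \label{sect:2}

Our graphs are finite and connected, and may have loops and multiple
edges. Automorphisms act on directed edges, so they may flip loops. Unless
stated otherwise, $g\geq 2$. A~graph of genus $g$ is {\bf stable} if it has
no bridges and all its valencies are at least $3$. It is standard that the
automorphism group of a~stable graph $G$ acts faithfully on $H_1(G;\zz)$.
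In particular, every prime dividing $|\aut(G)|$ is at most $g+1$.

\subsection{Kozlov's homotopy colimit} $\,$

\nin Let $\tmgn^b$ be the space of isometry classes of stable metric graphs
of genus $g$ with $n$ labeled points. The points may lie anywhere on the
graph and may coincide. This space is a~deformation retract of $\tmgn$,
see \cite{tms}.

The $m$-simplices of $\da_g$ are the isomorphism classes
$\sigma=[G;E_1,\dots,E_m]$, where $G$ is stable of genus $g$, and the $E_i$
are disjoint nonempty sets of edges whose union is a~forest. We omit the
last block of the ordered partitions used in \cite{koz}. The facets of
$\sigma$ arise by shrinking $E_1$, by merging two consecutive sets, or by
dropping $E_m$. Let $\aut(\sigma)$ be the group of automorphisms of $G$
preserving each $E_i$.

\begin{thm} \label{thm:koz} {\rm (\cite[Section 3]{koz})}
The space $\tmgn$ is homotopy equivalent to the homotopy colimit $\xgn$ of
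the diagram $\sigma\mapsto G^n/\aut(\sigma)$ over $\da_g$. The maps of this
diagram are induced by shrinking edges and by passing to quotients.
\end{thm}

For $n\geq 1$ the space $\xgn$ is a~retract of $X_{g,n+1}$: one can put the
last marked point on top of the first one, and then forget it.

\subsection{The relation to free groups} $\,$

\nin Let $\co_g$ denote the reduced Outer space of Culler and Vogtmann
\cite{cv}, without normalization of the lengths. Its points are the stable
metric graphs of genus $g$ equipped with a~{\it marking}, that is, with
a~homotopy class of homotopy equivalences from a~fixed rose. It is
a~locally finite union of open cones, one for each stable graph with
a~marking. The group $\out(F_g)$ acts properly on $\co_g$, with quotient
$TM^b_{g,0}$, and the stabilizer of a~point is the isometry group of its
graph. The spine $K_g$ of $\co_g$ is a~contractible simplicial complex with
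quotient $\da_g$.

More generally, set $\Gamma_{g,0}=\out(F_g)$, and
$\Gamma_{g,n}=F_g^{n-1}\rtimes\aut(F_g)$ for $n\geq 1$; see \cite{chkv} for
these groups. Then $\xgn$ is the quotient of a~contractible complex by
an~action of $\Gamma_{g,n}$ whose stabilizers are groups of automorphisms
of stable graphs. Hence
\begin{equation} \label{eq:gamma}
H_*(\xgn;\Bbbk)\cong H_*(\Gamma_{g,n};\Bbbk)\quad
\text{if $(g+1)!$ is invertible in the ring $\Bbbk$.}
\end{equation}

We record a~standard consequence of the contractibility of $K_g$.

\begin{lm} \label{lm:pi1}
The space $\xgn$ is simply connected.
\end{lm}

\pr Let $U$ be the homotopy colimit of the spaces $G^n$ over $K_g$, so that
$\xgn=U/\out(F_g)$. All maps in this diagram are homotopy equivalences.
Hence so is the inclusion $R^n\subset U$ of the fiber over a~rose $R$.

The group $\out(F_g)$ is generated by the signed permutations of a~basis
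and by the involution $x_1\mapsto x_1x_2$, $x_2\mapsto x_2^{-1}$. The
former are automorphisms of $R$. The latter swaps two edges of a~theta
graph with $g-2$ loops attached at a~vertex. Thus each generator has
a~fixed point in $U$. By Armstrong's theorem \cite{arm}, the map
$\pi_1(R^n)=\pi_1(U)\ra\pi_1(\xgn)$ is therefore onto. It is also trivial,
because each coordinate axis of $R^n$ maps to $\xgn$ through the interval
$R/\aut(R)$. \qed

\section{The asymptotics of the Euler characteristic of $\xgn$}
\label{sect:3}

\subsection{Reduction to a count of trees} $\,$

\nin For $\gamma\in\aut(G)$, let $L(\gamma)=1-\mathrm{tr}(\gamma\,|\,H_1(G))$
be the Lefschetz number. As in \cite[Section 4]{koz},
Theorem~\ref{thm:koz} gives
\[
\chi(\xgn)=\sum_{\sigma\in\da_g}\frac{(-1)^{\dim\sigma}}{|\aut(\sigma)|}
\sum_{\gamma\in\aut(\sigma)}L(\gamma)^n.
\]
The integer $L(\gamma)$ lies between $1-g$ and $g+1$, and equals $g+1$
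exactly when $\gamma$ acts on $H_1(G)$ as $-1$. If $G$ has such
an~automorphism $\iota$, we call $G$ {\it hyperelliptic}. By faithfulness,
$\iota$ is then unique, and it is a~central involution. It follows that
$\chi(\xgn)=c_g(g+1)^n+O(g^n)$, where $c_g$ is the sum of
$(-1)^{\dim\sigma}/|\aut(\sigma)|$ over the simplices with
$\iota\in\aut(\sigma)$.

The sum of $(-1)^m$ over the ordered partitions of an~$r$-element set, with
$m$ the number of blocks, is $(-1)^r$. Grouping the simplices according to
$G$ and to $F=E_1\cup\dots\cup E_m$, we obtain
\begin{equation} \label{eq:cg}
c_g=\sum_{G}\frac{1}{|\aut(G)|}\sum_F(-1)^{|F/\iota|}.
\end{equation}
Here $G$ runs over the isomorphism classes of hyperelliptic stable graphs
of genus $g$, and $F$ over their $\iota$-invariant forests, the empty one
included.

\begin{df}
A~{\bf colored tree} is a~tree $T$ with a~set $B$ of {\bf black} vertices,
which contains all vertices of valency at most $2$. We let $c(T)$ be the
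number of components of the space $T\sm B$. A~set $F$ of edges of $T$ is
{\bf admissible} if no path in $F$ joins two different black vertices.
\end{df}

\begin{lm} \label{lm:trees}
We have
\[
(g+1)!\,c_g=\sum_{(T,F)}(-1)^{|F|}\,2^{-c(T)},
\]
where $T$ runs over the colored trees whose black vertices are labeled
bijectively by $1,\dots,g+1$, and $F$ runs over the admissible sets.
\end{lm}

\pr Let $G$ be hyperelliptic. The quotient $T=G/\iota$ has no rational
first homology, so it is a~tree. No edge of $G$ is fixed pointwise, since
its coefficient in every cycle would vanish, making it a~bridge. Hence the
fixed set $B$ consists of $L(\iota)=g+1$ points. It contains the leaves of
$T$. Taking as vertices the points of $B$ and the branch points of $T$, we
get a~colored tree.

The double cover $G\sm B\ra T\sm B$ is trivial, so $G$ consists of two
copies of $T$ glued along $B$. Conversely, doubling a~colored tree with
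$g+1$ black vertices and suppressing the vertices of valency $2$ gives
a~hyperelliptic stable graph of genus $g$.

The edges of $T$ correspond to the $\iota$-orbits of edges of $G$, and the
admissible sets correspond to the invariant forests. As $\iota$ is central,
we have a~homomorphism $\aut(G)\ra\aut(T,B)$. It is onto, and its kernel,
which swaps the sheets over the components of $T\sm B$, has order
$2^{c(T)}$. Finally, $\aut(T,B)$ acts faithfully on $B$, so there are
$(g+1)!/|\aut(T,B)|$ inequivalent labelings. Now apply \eqref{eq:cg}. \qed

\subsection{The proof of the conjecture} $\,$

\begin{thm} \label{thm:euler}
For every fixed $g\geq 1$ and $n\ra\infty$, we have
\[
\chi(\tmgn)=\frac{(1-g)^{g-1}}{2^g\,(g+1)!}\,(g+1)^n+O(g^n),
\]
with the convention $0^0=1$.
\end{thm}

\pr For $g=1$ we have $\chi(TM_{1,n})=2^{n-2}$ when $n\geq 2$, see
\cite[Section 6]{koz}. Let $g\geq 2$.

Consider pairs $(T,F)$ as in Lemma~\ref{lm:trees}, with any positive number
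of black vertices, and with a~root vertex. A~non-black root is allowed to
have valency $2$. Give such a~pair the weight $(-1)^{|F|}2^{-c}$, where $c$
counts the edges whose endpoint nearer to the root is black. If the root is
black, then $c=c(T)$. We use exponential generating functions in
a~variable $z$ counting black vertices. Let $R$ count the pairs with
a~black root. Let $W$ count those whose root is black or is joined to
a~black vertex by a~path in $F$, and let $V$ count the pairs not counted
by~$W$.

A~{\it branch} is a~rooted pair with one more edge attached at the root,
which may or may not be in $F$. Call the branch {\it tied} if this edge is
in $F$ and the pair is counted by $W$. The tied branches have generating
function $-W$, and the untied ones have $(V+W)-V=W$. A~black root carries
an~arbitrary set of untied branches, each with a~factor $1/2$. A~non-black
root counted by $W$ carries one tied branch and a~nonempty set of untied
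ones. Therefore
\[
R=ze^{W/2},\qquad W=R-W(e^W-1).
\]
The second equation says that $We^W=R$, whence $W=ze^{-W/2}$. By
Lemma~\ref{lm:trees} and Lagrange inversion,
\[
(g+1)\,c_g=[z^{g+1}]R=[z^g]e^{W/2}
=\frac1{2g}\,[w^{g-1}]\,e^{(1-g)w/2}
=\frac{(1-g)^{g-1}}{2^g\,g!},
\]
as required. \qed

\begin{rem}
For $g=1,2,3$ we recover the values $1/4$, $-1/24$, $1/48$ found in
\cite{koz}. Comparison with the theorem of Jensen, McCammond, and Meier
\cite{jmm} gives the interpretation asked for there: $2c_g$ is the virtual
Euler characteristic of the outer automorphism group of the free product of
$g+1$ groups of order~$2$. Their proof uses a~related weighted count of
hypertrees.
\end{rem}

\section{Torsion in the homology of $\xgn$} \label{sect:4}

In this section $p$ is an~odd prime, and cohomology is taken with
coefficients in the localization $\zz_{(p)}$. We let $C_p$ be the cyclic
group of order $p$ with generator $\alpha$. Recall that
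$H^*(BC_p)=\zz_{(p)}[t]/(pt)$, with $t$ of degree~$2$.

\subsection{A connecting homomorphism} $\,$

\nin Let a~discrete group $\Gamma$ act properly on a~space $Z$. For us $Z$
will be $\co_g$ or a~smooth $C_p$-manifold, so $Z$ and its invariant open
subsets have invariant triangulations. Let $Z^s$ be the closed set of
points whose stabilizers have order divisible by $p$. We write $C^*_\Gamma$
and $H^*_\Gamma$ for the singular cochains and the cohomology of the Borel
construction.

Let $V\subseteq Z$ be open and invariant, and define $K^*_\Gamma$ by the
exact sequence
\[
0\ra K^*_\Gamma\ra C^*_\Gamma(Z,V)\ra C^*_\Gamma(Z^s,V^s)\ra 0.
\]
Likewise, let $K^*$ be the kernel of $C^*(Z/\Gamma,V/\Gamma)\ra
C^*(Z^s/\Gamma,V^s/\Gamma)$. The natural map $K^*\ra K^*_\Gamma$ is
a~quasi-isomorphism. For $V=\emptyset$ this says that
\begin{equation} \label{eq:borel}
H^*(Z/\Gamma,Z^s/\Gamma)\cong H^*_\Gamma(Z,Z^s),
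\end{equation}
which holds because the stabilizers outside $Z^s$ have order prime to $p$.
The general case follows from \eqref{eq:borel} for $Z$ and for $V$, by the
five lemma. We obtain a~homomorphism
\[
\bo:H^m_\Gamma(Z^s,V^s)\ra H^{m+1}(K^*_\Gamma)\cong H^{m+1}(K^*)
\ra H^{m+1}(Z/\Gamma,V/\Gamma).
\]
It is natural for maps of pairs $(Z,V)$ which are equivariant with respect
to injective group homomorphisms.

The next lemma is a~form of the classical localization principle for group
actions on closed manifolds.

\begin{lm} \label{lm:manifold}
Let $C_p$ act holomorphically on a~compact connected complex manifold $P$.
Let $F$ be a~component of largest dimension of the fixed set $P^s$, of real
dimension $d$ and real codimension $2c$. Let $\theta\in H^d(P^s)$ be the
class of a~point of $F$. Then $\bo(\theta t^j)\in H^{d+2j+1}(P/C_p)$ has
order $p$, for all $1\leq j<c$.
\end{lm}

\pr This class is annihilated by $p$. Suppose that it is zero. We have
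$H^{d+2j}(P^s)=0$, so $H^{d+2j+1}(P/C_p,P^s)$ injects into
$H^{d+2j+1}(P/C_p)$. Hence $\theta t^j$ is the restriction of some $h\in
H^{d+2j}_{C_p}(P)$.

Let $\kappa\in H^{d+2c}_{C_p}(P)$ be the equivariant Thom class of a~point
of $F$. It restricts on $P^s$ to $\lambda\theta t^c$, where the integer
$\lambda$ is the product of the weights of the normal representation. Thus
$\kappa t-\lambda h t^{c-j+1}$ restricts to zero on $P^s$. Its degree
exceeds $\dim P$, so it is zero by \eqref{eq:borel}.

Now integrate over $P$; this is an~$H^*(BC_p)$-linear map. The integral of
$\kappa$ is $1$, and that of $h$ is $0$ since $d+2j<\dim P$. We get $t=0$,
a~contradiction. \qed

\subsection{Graphs parametrized by a symmetric product} $\,$

\nin Fix integers $k\geq 1$ and $0\leq a,b\leq p-2$, and set
\[
g=(k+1)p-1+a+b.
\]
Let $\Theta$ be the graph with vertices $u,v$ and with edges $e_i$,
$i\in\zz/p$, each of length $1$ and directed from $u$ to $v$. The {\it
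height} of a~point is its distance from $u$. Let $\alpha$ send $e_i$ to
$e_{i+1}$, and consider the $C_p$-invariant complex
\[
M=\bigcup_{i\in\zz/p}(e_i\times e_i)\cup(e_i\times e_{i+1})
\subset\Theta\times\Theta.
\]
Each edge of $M$ lies in one square of each of the two kinds, and around
each of the four vertices the $2p$ squares form a~single cycle. So $M$ is
a~closed connected surface. We orient it by giving $e_i\times e_{i+1}$ the
product orientation, and $e_i\times e_i$ the opposite one. The Euclidean
structure of the squares makes $M$ a~Riemann surface. The map $\alpha$ is
holomorphic, and its fixed points are the four vertices.

Let $P$ be the $kp$-th symmetric product of $M$, that is, the space of
effective divisors of degree $kp$. It is a~compact connected complex
manifold of real dimension $2kp$. An~invariant divisor is uniquely the sum
of a~pullback from $M/C_p$ and of a~combination of the four vertices with
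coefficients less than $p$. Therefore $P^s$ has a~unique component $F$ of
largest dimension, namely the $k$-th symmetric product of $M/C_p$. So
Lemma~\ref{lm:manifold} applies with $d=2k$ and $c=k(p-1)$.

\begin{df}
For $D=\sum_{r=1}^{kp}(x_r,y_r)\in P$, let $G(D)$ be the metric graph
obtained from $\Theta$ by attaching an~edge from $x_r$ to $y_r$ for each
$r$, called a~{\bf chord}, together with $a$ loops at $u$ and $b$ loops at
$v$. All new edges have length~$2$.
\end{df}

The graph $G(D)$ is stable of genus $g$, and depends continuously on $D$.
We get a~map
\[
f_{a,b}:P/C_p\ra TM^b_{g,0}.
\]
It lifts to $\tmgn^b$ for every $n$, by placing all marked points at~$u$.

We shall use two involutions of $M$, and the induced involutions of $P$.
Let $x\mapsto\bar x$ be the isometry of $\Theta$ which fixes $u,v$ and
sends $e_i$ to $e_{-i}$. Set $\rho(x,y)=(\bar y,\bar x)$. Then $\rho$
reverses the orientation of $M$, and conjugates $\alpha$ to $\alpha^{-1}$.
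Let $\tau$ be the involution of $M$ induced by flipping all edges of
$\Theta$. It preserves the orientation, and commutes with $\alpha$. On $F$
the maps $\rho$ and $\tau$ have degrees $(-1)^k$ and $1$. By naturality,
\begin{equation} \label{eq:signs}
\rho^*\bo(\theta t^j)=(-1)^{k+j}\bo(\theta t^j),\qquad
\tau^*\bo(\theta t^j)=\bo(\theta t^j).
\end{equation}
Note also that $f_{a,b}\circ\rho=f_{a,b}$ and $f_{a,b}\circ\tau=f_{b,a}$.

\subsection{A cohomology class supported on symmetric graphs} $\,$

\nin Let $\Lambda$ be the following graph. Subdivide each edge $e_i$ of
$\Theta$ by vertices $w_{i,1},\dots,w_{i,2k}$, in this order, and join
$w_{i,2s-1}$ to $w_{i+1,2s}$ by a~chord, for all $i\in\zz/p$ and $1\leq
s\leq k$. The group $C_p$ acts on $\Lambda$ with $3k+1$ orbits of edges. An
invariant metric is given by the lengths $l_1,\dots,l_{2k+1}$ of the
consecutive pieces of $e_i$, and the lengths $l_{2k+2},\dots,l_{3k+1}$ of
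the chords. Set
\[
\mu=\min(l_{2k+1},\dots,l_{3k+1}).
\]
For $k=1$, the graph $\Lambda$ is the graph $\Upsilon^2_{2p-1}$ of
\cite{jen}.

\begin{df}
Let $Y\subset\co_g$ consist of the points whose metric graph has the
following form. It is a~copy of $\Lambda$, with an~invariant metric
satisfying $l_1,\dots,l_{2k}<\mu$, to which bridgeless pointed graphs $A$
and $A'$, of genus $a$ and $b$, are wedged at $u$ and at $v$ respectively.
We set
\[
\varphi=(l_1-\mu/2,\dots,l_{2k}-\mu/2):Y\ra\rr^{2k},\qquad
S_{a,b}=\varphi^{-1}(0).
\]
\end{df}

To see that $\varphi$ is well defined, note that $\Lambda$ is the only
block of genus larger than $p-2$. Its $2kp$ shortest edges form $p$ paths
starting at $u$, which we call the {\it legs}. An~isometry between two
graphs in $Y$ must thus send $u$ to $u$, $v$ to $v$, and $w_{i,s}$ to
$w_{\psi(i),s}$ for some permutation $\psi$. The chords force
$\psi(i+1)=\psi(i)+1$. So the identification of the block with $\Lambda$
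is unique up to a~power of~$\alpha$.

In particular, the stabilizer in $\Gamma=\out(F_g)$ of a~point of $Y$ is
the product of $C_p$ and the pointed isometry groups of $A$ and $A'$. The
last two factors have order prime to $p$, since $a,b\leq p-2$.

\begin{lm} \label{lm:open}
The set $Y$ is open in $\co_g^s$, the function $\varphi$ is continuous, and
the sets of legs form a~$\Gamma$-equivariant principal $C_p$-bundle over
$Y$. The set $S_{a,b}$ is closed in $\co_g$.
\end{lm}

\pr Let $y\in Y$ have graph $G$, and let $z\in\co_g^s$, with graph $G'$, be
close to $y$. Then $G$ arises from $G'$ by shrinking a~forest of very short
edges and slightly changing the lengths. The stabilizer of $z$ lies in that
of $y$, and so it contains $C_p$. Thus $\alpha$ lifts to an~isometry of
$G'$ of order $p$.

The vertices $w_{i,s}$ are trivalent, so their preimages in $G'$ are single
vertices. Any other vertex of $G$ is fixed by $\alpha$, and at most $p$ of
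its half-edges are moved. Let $T$ be the tree in $G'$ which shrinks to such
a~vertex. Since $p$ is odd, $\alpha$ fixes a~vertex of $T$. If it moved
an~edge of $T$, then the orbit of this edge would cut off $p$ disjoint
subtrees, permuted cyclically. At least two half-edges of $G$ are attached
to each of them, which would give $2p$ moved half-edges. Hence $T$ is fixed
pointwise.

It follows that the $p$ half-edges of $\Lambda$ at $u$, being one orbit,
are attached to a~single vertex of $G'$. The same holds at $v$. So $z\in
Y$, and the block $\Lambda$ of $G'$ maps isomorphically to that of $G$.
This proves the first three assertions.

Now let a~sequence in $S_{a,b}$ converge in $\co_g$. By local finiteness we
may assume that it lies in one open cone, with one identification of the
block with $\Lambda$. The edges whose lengths tend to $0$ must form
a~forest. If $\mu\ra 0$, these edges include the legs and one further
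orbit, and so contain a~cycle. Therefore $\mu$ has a~positive limit, no
edge of $\Lambda$ is shrunk, and the limit lies in $S_{a,b}$. \qed

\vspace{5pt}

The bundle of legs pulls $t$ back to a~class in $H^2_\Gamma(Y)$, which we
also call $t$. Let $\omega$ generate $H^{2k}(\rr^{2k},\rr^{2k}\sm 0)$, and
let $j\geq 1$. By Lemma~\ref{lm:open} and excision, we have a~class
\[
\xi=\varphi^*(\omega)\,t^j\in H^{2k+2j}_\Gamma(Y,Y\sm S_{a,b})\cong
H^{2k+2j}_\Gamma(\co_g^s,\co_g^s\sm S_{a,b}).
\]
We let $\zeta_{a,b}\in H^{2k+2j+1}(TM^b_{g,0})$ be the image of the
relative class $\bo\xi$. It is annihilated by $p$, because $t$ is.

\subsection{Evaluating the class on the family} $\,$

\nin Let $D_0\in F$ be the divisor whose chords are those of $\Lambda$,
with $w_{i,s}$ placed at height $s/(2k+2)$.

\begin{lm} \label{lm:preim}
Assume that $0\leq a\leq b\leq p-2$, $0\leq a'\leq b'\leq p-2$, and
$a'+b'=a+b$. The preimage of $S_{a,b}/\Gamma$ under $f_{a',b'}$ is empty
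unless $(a',b')=(a,b)$. In that case it consists of the two points $D_0$,
$\rho D_0$ if $a<b$, and of the four points $D_0$, $\rho D_0$, $\tau D_0$,
$\tau\rho D_0$ if $a=b$.
\end{lm}

\pr Let $D$ lie in the preimage. Apart from loops, the only block of $G(D)$
is the union of $\Theta$ and those chords which are not loops. This block
must be $\Lambda$. Comparing the genera, we see that no chord of $D$ is
a~loop.

So exactly $kp$ edges of $\Lambda$ have length $2$. The other edges have
length at most $1$, and form a~connected subgraph containing all vertices.
The edges of length $2$ make up $k$ orbits. They do not lie on the legs,
since $\mu/2\leq 1$, and they are not the edges at $v$, by connectedness.
Thus they are the chords of $\Lambda$. It follows that $\mu=l_{2k+1}$ and
$l_1=\dots=l_{2k}=1/(2k+2)$.

Consequently, some isometry of $\Theta$ takes the unordered pairs of
endpoints of the chords of $D_0$ to those of $D$. By the definition of $M$,
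it permutes the edges $e_i$ dihedrally. Since $p\geq 3$, the unordered
pairs determine $D$. Hence $D$ is one of the four listed divisors. The
first two lie in the preimage exactly when $(a',b')=(a,b)$, and the last
two exactly when $(a',b')=(b,a)$.

The four divisors are distinct: $\tau$ changes the set of heights, and
$\rho$ changes which coordinate of a~point is the higher one. Being fixed
by $\alpha$, they remain distinct in $P/C_p$. \qed

\begin{thm} \label{thm:torsion}
Let $p$ be an~odd prime, and let $g=(k+1)p-1+r$, where $k\geq 1$ and $0\leq
r\leq 2p-4$. Let $N\geq 1$ be the number of pairs $0\leq a\leq b\leq p-2$
with $a+b=r$. Then $H_{4i}(\xgn;\zz)$ contains $(\zz/p)^N$, for all $n\geq
0$ and all $i$ with $k<2i<kp$.
\end{thm}

\pr Set $j=2i-k$. Then $1\leq j<k(p-1)$, and $k+j$ is even. Fix one of the
$N$ pairs, and write $f=f_{a,b}$. We claim that $f^*\zeta_{a,b}\neq 0$.

By Lemma~\ref{lm:preim} and excision, $f^*\bo\xi$ is a~sum of classes in
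the groups $H^{4i+1}(P/C_p,(P/C_p)\sm D)$, where $D$ runs over two or four
points. Let $\eta_D\in H^{4i+1}(P/C_p)$ be the images of these classes, so
that $f^*\zeta_{a,b}=\sum_D\eta_D$.

On a~small invariant ball $U\subset P$ around $D_0$, the combinatorial type
of $G(D)$ is constant. Choosing a~marking gives a~lift $\tilde
f:U\ra\co_g$, equivariant with respect to an~embedding $C_p\ra\Gamma$. It
maps $U^s=U\cap F$ into $Y$. The heights $h_1<\dots<h_{2k}$ of the
endpoints of the chords are coordinates on $U^s$. With $h_0=0$, we have
$l_s=h_s-h_{s-1}$ and $\mu=1-l_1-\dots-l_{2k}$. So $\varphi\circ\tilde f$
is an~invertible affine map in these coordinates. The bundle of legs pulls
back to a~trivial bundle over $U^s$, whose sheets are permuted cyclically
by $\alpha$.

Hence $\tilde f^*\xi$ is, up to a~unit, the product of $t^j$ and
a~generator of $H^{2k}(U^s,U^s\sm D_0)$. Apply the naturality of $\bo$ to
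$\tilde f$, and to the maps
\[
(U,U\sm D_0)\ra(P,P\sm D_0)\leftarrow(P,\emptyset).
\]
We find that $\eta_{D_0}$ is a~unit multiple of $\bo(\theta t^j)$, which
has order $p$ by Lemma~\ref{lm:manifold}.

From $f\circ\rho=f$ we get $\eta_{\rho D}=\rho^*\eta_D$. If $a=b$, we also
get $\eta_{\tau D}=\tau^*\eta_D$. By \eqref{eq:signs}, all the $\eta_D$ are
equal. Thus $f^*\zeta_{a,b}$ is $2\eta_{D_0}$ or $4\eta_{D_0}$, and the
claim follows.

For the other pairs $(a',b')$, Lemma~\ref{lm:preim} gives
$f_{a',b'}^*\zeta_{a,b}=0$. All the maps $f_{a,b}$ lift to $\tmgn^b$. So
the pullbacks of the $N$ classes $\zeta_{a,b}$ generate a~subgroup
$(\zz/p)^N$ of $H^{4i+1}(\tmgn^b)$. The universal coefficient theorem
finishes the proof. \qed

\begin{crl} \label{crl:torsion}
For every $n\geq 0$ the following statements hold.
\begin{enumerate}
\item[(1)] The homology $H_*(\xgn;\zz)$ has $p$-torsion for every odd prime
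  $p\leq(g+1)/2$. In particular, it has $3$-torsion for all $g\geq 5$.
\item[(2)] The group $H_4(\xgn;\zz)$ has torsion for all $g\geq 5$ with
  $g\neq 8$. For $i\geq 2$, the group $H_{4i}(\xgn;\zz)$ has torsion for
  all $g\geq 2i+5$.
\item[(3)] For fixed $i\geq 1$ and $g\ra\infty$, the torsion subgroup of
  $H_{4i}(\xgn;\zz)$ has order at least $\exp((1-o(1))g^2/100)$.
\end{enumerate}
\end{crl}

\pr (1) Take $k=\lfloor(g+1)/p\rfloor-1$. Then $r\leq p-1\leq 2p-4$, and
there is an~even number strictly between $k$ and $kp$.

(2) For given $k$ and $p$, the theorem covers $(k+1)p\leq
g+1\leq(k+3)p-4$. For $i=k=1$ these intervals are $[6,8]$, $[10,16]$,
$[14,24]$, and so on. By Bertrand's postulate, the prime following $p\geq
5$ is at most $2p-3$. So the only gap is $g+1=9$.

For $i\geq 2$, let $k$ run from $\lfloor 2i/p\rfloor+1$ to $2i-1$. This
covers all $g+1$ in the interval $[2i+2p,(2i+2)p-4]$. The next prime
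$p'\leq 2p-1$ satisfies $2i+2p'\leq(2i+2)p-3$. So these intervals cover all
integers from $2i+6$ on.

(3) Take $k=1$. For large $g$, each prime between $0.3g$ and $0.4g$ gives
$N\geq g/10-3$. By the prime number theorem, the product of these primes is
$\exp((1+o(1))g/10)$. \qed

\vspace{5pt}

The bound $2i+5$ in (2) is within $3$ of the best possible. Indeed, $\da_g$
has dimension $2g-3$, so $H_{4i}(\da_g;\zz)=0$ for $g<2i+2$.

\section{The case of genus $2$} \label{sect:5}

\subsection{A splitting of the homology} $\,$

\nin In this section homology is integral. Let $\Theta$ be the theta graph
with edges $e_0,e_1,e_2$, and let $\iota$ flip all three of them. Let
$R=\Theta/e_0$, and let $V\subset\aut(\Theta)$ be the stabilizer of $e_0$.
By Theorem~\ref{thm:koz}, the space $X_{2,3}$ is the double mapping
cylinder of
\[
A=R^3/\aut(R)\stackrel{f}{\longleftarrow}C=\Theta^3/V
\stackrel{q}{\longrightarrow}B=\Theta^3/\aut(\Theta).
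\]

For a~nonempty $S\subseteq\{1,2,3\}$, let $P_S$ be the one-point
compactification of $(-1,1)^S/\pm 1$. It is homeomorphic to
$\Sigma\rp^{|S|-1}$, and so it is contractible for $|S|=1$. If the marked
points labeled by $S$ all lie in the interior of one edge, their positions
define a~point of $P_S$. Set $\Pi=\bigoplus_S\wti H_*(P_S)$.

If a~finite group $J$ acts on a~graph $G$ and fixes a~base vertex, then the
natural splitting of the suspension of a~product shows that the quotient
maps induce an~isomorphism
\begin{equation} \label{eq:split}
\wti H_*(G^3/J)\cong\bigoplus_S\wti H_*(G^{\wedge S}/J).
\end{equation}
For a~circle with a~reflection, the right hand side is $\Pi$. The space
$R^{\wedge S}/\aut(R)$ is the wedge of $P_S$ and of the spaces
$P_{S'}\wedge P_{S''}$, taken over the partitions of $S$ into two nonempty
parts. The latter spaces are contractible, as one of the parts is
a~singleton. We obtain an~isomorphism $\kappa:\wti H_*(A)\ra\Pi$. Its
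$S$-component is induced by the map which records the points labeled by $S$
if they are interior to one edge, and takes the value $\infty$ otherwise.

\subsection{The homotopy type of $X_{2,3}$} $\,$

\begin{thm} \label{thm:23}
The space $X_{2,3}$ is homotopy equivalent to
$\Sigma^2\rp^2\vee\Sigma^2\rp^2$. In particular,
$H_3(X_{2,3};\zz)\cong(\zz/2)^2$.
\end{thm}

\pr Call an~edge {\it empty} if its interior contains no marked point. Let
$\wti B\subset B$ and $\wti C\subset C$ consist of the configurations with
an~empty edge. Let $Z\subset X_{2,3}$ be the double mapping cylinder of
$A\leftarrow\wti C\ra\wti B$.

Outside $\wti B$, each edge carries exactly one marked point. So $B/\wti
B\cong\Sigma\rp^2$. Similarly, $C/\wti C$ is a~wedge of three copies of
$\Sigma\rp^2$, one for each choice of the point on $e_0$, and $q$ maps each
copy homeomorphically to $B/\wti B$. The space $X_{2,3}/Z$ is the mapping
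cone of this folding map, so it is homotopy equivalent to
$\Sigma^2\rp^2\vee\Sigma^2\rp^2$. By Lemma~\ref{lm:pi1} and Whitehead's
theorem, it remains to show that $Z$ is acyclic.

Write $\wti C=C'\cup C''$, where in $C'$ the edge $e_0$ is empty, and in
$C''$ one of $e_1,e_2$ is empty. Then
\[
C'=(e_1\cup e_2)^3/V,\qquad C''=(e_0\cup e_1)^3/\iota,\qquad
C'\cap C''=e_1^3/\iota.
\]
The intersection is contractible, and $q$ restricts to a~homeomorphism
$q':C'\ra\wti B$. By the Mayer--Vietoris sequence, we must show that
\[
(q_*,f_*):\wti H_*(C')\oplus\wti H_*(C'')\ra
\wti H_*(\wti B)\oplus\wti H_*(A)
\]
is an~isomorphism. Since $q'_*$ is invertible, this is equivalent to the
invertibility of
\[
\delta=f_*-f_*(q'_*)^{-1}q_*:\wti H_*(C'')\ra\wti H_*(A).
\]

For $i=0,1$, define $\kappa_i:\wti H_*(C'')\ra\Pi$ by recording the points
labeled by $S$ when all of them are interior to $e_i$. Shrinking either
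edge of the circle $e_0\cup e_1$ is an~$\iota$-equivariant homotopy
equivalence. So both $\kappa_i$ are isomorphisms, by \eqref{eq:split}.

On $\wti H_*(C'')$ we have $\kappa f_*=\kappa_1$. The map $f(q')^{-1}q$
takes $e_0$ and $e_1$ to the two loops of $R$. Its composition with $A\ra
P_S$ is therefore the map $C''\ra P_S\vee P_S$ given by the two edges,
followed by the folding map. Hence $\kappa
f_*(q'_*)^{-1}q_*=\kappa_0+\kappa_1$. We conclude that
$\kappa\delta=-\kappa_0$, and so $\delta$ is invertible. \qed

\section{The cases of genus $3$ and $4$} \label{sect:6}

\subsection{Contractibility of $X_{3,1}$} $\,$

\nin Let $Q$ be the graph obtained from a~directed $4$-cycle $a,c,b,d$ by
replacing $a$ and $b$ with parallel edges $a_1,a_2$ and $b_1,b_2$. The
eight stable graphs of genus $3$, see \cite[Section 6]{koz}, are
\[
K_4,\quad Q,\quad T=Q/d,\quad L'=Q/a_1,\quad L=T/a_1,\quad T/c,\quad
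L'/b_1,
\]
and the rose. Here $K_4$ is the complete graph on $\{1,2,3,4\}$, and $L$ is
a~theta graph with a~loop at one vertex. We use the name of a~directed edge
also for its dual class in the first cohomology of the graph. For instance,
$a_1+a_2=c=b_1+b_2$ holds in both $Q$ and $T$, and $a_1,b_1,c$ is a~basis.

\begin{thm} \label{thm:31}
The space $X_{3,1}$ is contractible.
\end{thm}

\pr By Lemma~\ref{lm:pi1}, it is enough to prove acyclicity over every
field $\ff$. For a~simplex $\sigma$ of $\da_3$ with graph $G$, set
$\ch(\sigma)=H^1(G/\aut(\sigma);\ff)$. The spectral sequence of the
homotopy colimit has two rows, $H^*(\da_3;\ff)$ and $H^*(\da_3;\ch)$. The
complex $\da_3$ has dimension $3$, and it is contractible by \cite{koz}. We
shall show that
\[
H^1(\da_3;\ch)=H^3(\da_3;\ch)=0.
\]
Then the reduced cohomology of $X_{3,1}$ is concentrated in odd degrees. It
must vanish, since $\aut(F_3)$ is rationally acyclic by \cite{hv}, and thus
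$\chi(X_{3,1})=1$.

For $\sigma=[G;E_1,\dots,E_m]$ with $m\geq 1$, we may view $\ch(\sigma)$ as
a~subspace of $H^1(G;\ff)$. Indeed, if $E_1$ or $E_1\cup\dots\cup E_m$ is
connected, then $\aut(\sigma)$ fixes the center of this tree, so $G\ra
G/\aut(\sigma)$ is onto on fundamental groups. Otherwise $m=1$, and $E_1$
is a~perfect matching of $Q$ or $K_4$; then $G/\aut(\sigma)$ is a~tree.

\vspace{5pt}

\nin {\bf Degree 1.} Let $\xi$ be a~$1$-cocycle. For a~forest $F$ with at
least two edges, and $e\in F$, we have
\begin{equation} \label{eq:cocycle}
\xi[G;F]=\xi[G;e]+\xi[G/e;F\sm e].
\end{equation}
So it suffices to show that $\xi$ vanishes on the simplices $[G;e]$.
Inspection of the eight graphs shows that the quotient graph is a~tree for
all of these except $[L;e]$, $[T;a_1]$, and $[L';c]$. Moreover,
$\xi[L;e]=\lambda e$ for some $\lambda\in\ff$, where $e$ is directed towards
the loop.

Apply \eqref{eq:cocycle} in both possible ways to the forests $\{a_1,c\}$
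and $\{b_1,c\}$ of $T$. This gives $\xi[T;a_1]=\lambda c$ and
$\xi[T;b_1]=-\lambda c$. The forest $\{a_1,b_1\}$ then gives
\[
\lambda c+\lambda b_1=-\lambda c-\lambda a_1,
\]
so $\lambda=0$. Finally, the forest $\{c,b_1\}$ of $L'$ gives
$\xi[L';c]=0$. Hence $\xi=0$.

\vspace{5pt}

\nin {\bf Degree 3.} For $y\in\ch(\sigma)$, let $y\sigma$ be the cochain
with value $y$ on $\sigma$ and $0$ elsewhere. Say that $y$ {\it dies} on
a~$3$-simplex $\sigma$ if $y\sigma$ is a~coboundary. We must show that all
classes die. The $3$-simplices are the ordered spanning trees of $Q$ and
$K_4$. Up to isomorphism, the trees are the paths $a_1,c,b_1$ and $d,a_1,c$
in $Q$, and the path $12,23,34$ and the star in $K_4$.

Each of the three paths is reversed by an~automorphism. If the path has
middle edge $m$ and end edges $e,e'$, it therefore gives three simplices:
\[
[G;m,e,e'],\qquad [G;e,m,e'],\qquad [G;e,e',m].
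\]
Consecutive ones share the faces $[G;\{m,e\},e']$ and $[G;e,\{m,e'\}]$.
These faces lie in no other $3$-simplices, and all five simplices have the
same automorphism group. So a~class which dies on one of the three
simplices dies on all of them. Furthermore, $[G;\{e,e'\},m]$ is a~face of
the last simplex only. Hence all classes in $\ch[G;\{e,e'\},m]$ die on the
path. We now go through the four trees.

\nin {\bf Case 1.} {\it The path $a_1,c,b_1$.} By the last observation,
$a_1-b_1$ dies. The face $[L';c,b_1]$ lies only in $[Q;a_1,c,b_1]$, since
the two bridgeless splittings of the $4$-valent vertex of $L'$ are
exchanged by flipping the loop. So $b_1$ and $b_2$ die as well. These three
classes span $H^1(Q;\ff)$.

\nin {\bf Case 2.} {\it The path $d,a_1,c$.} The face $[Q;a_1,c]$ lies only
in $[Q;a_1,c,d]$ and $[Q;a_1,c,b_1]$, and it has the same automorphism
group as the former. So all classes die, by Case 1.

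\nin {\bf Case 3.} {\it The path $12,23,34$.} Write $e_{ij}$ for the edge
directed from $i$ to $j$. By the observation above, $e_{12}-e_{34}$ dies.
Shrinking $12$ gives the face $[T;a_1,c]$, with $a_1=e_{23}$ and
$c=e_{34}$. Its automorphism group is generated by the swap of $b_1$ and
$b_2$, so $\ch[T;a_1,c]$ is spanned by $a_1$ and $c$. One splitting of the
$4$-valent vertex of $T$ gives $Q$. The other two are exchanged by the
swap, and give $[K_4;12,23,34]$. By Cases 1 and 2, the classes $e_{23}$ and
$e_{34}$ die. Together with $e_{12}-e_{34}$, they span $H^1(K_4;\ff)$.

\nin {\bf Case 4.} {\it The star.} It gives a~single simplex. Its face
$[K_4;12,23]$ has trivial automorphism group, and all other $3$-simplices
containing this face are paths. So all classes die, by Case 3. \qed

\subsection{The cases detected by rational homology} $\,$

\nin The following statement is a~direct consequence of known results.

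\begin{prop} \label{prop:34}
We have $H_4(\xgn;\qq)\neq 0$ for $g=3$, $n\geq 2$, and for $g=4$, $n\geq 0$.
\end{prop}

\pr By the retractions and \eqref{eq:gamma}, it suffices to consider the
groups $\Gamma_{4,1}$, $\Gamma_{4,0}$, and $\Gamma_{3,2}$. We have
$H_4(\aut(F_4);\qq)\cong\qq$ by \cite{hv}, and the first Morita class in
$H_4(\out(F_4);\qq)$ is nonzero, see \cite{cvm}. By \cite{chkv}, this class
comes from the homomorphism $\Gamma_{1,3}\times\Gamma_{1,3}\ra\Gamma_{4,0}$
which glues three pairs of leaves. Gluing two of the pairs first factors
that homomorphism through $\Gamma_{3,2}$. \qed

\section{Conclusion and open questions}

We can now assemble the classification.

\begin{thm} \label{thm:main}
Let $g\geq 1$ and $n\geq 0$. The space $\tmgn$ is contractible if and only
if $(g,n)$ is one of
\[
(1,0),\ (1,1),\ (1,2),\ (2,0),\ (2,1),\ (2,2),\ (3,0),\ (3,1).
\]
In all other cases its reduced integral homology is nonzero. In particular,
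$\da_g$ is contractible if and only if $g\leq 3$.
\end{thm}

\pr The space $TM_{1,0}$ is contractible, and by \cite{tms} we have
$TM_{1,n}\simeq(S^1)^{n-1}/\pm 1$ for $n\geq 1$. This is a~point for $n=1$,
an~interval for $n=2$, and it retracts onto a~$2$-sphere for $n\geq 3$. The
spaces $X_{2,0}$, $X_{2,1}$, $X_{2,2}$, $X_{3,0}$ are contractible by
\cite{koz}, and $X_{3,1}$ is contractible by Theorem~\ref{thm:31}. For
$g=2$ and $n\geq 3$, use Theorem~\ref{thm:23} and the retraction onto
$X_{2,3}$. The other cases with $g\leq 4$ are covered by
Proposition~\ref{prop:34}, and all cases with $g\geq 5$ by
Corollary~\ref{crl:torsion}(1). \qed

\vspace{5pt}

In fact, even wedges of spheres are exceptional among these spaces.

\begin{prop}
There are only finitely many pairs $(g,n)$ with $g\geq 1$ for which
$H_*(\tmgn;\zz)$ is torsion-free.
\end{prop}

\pr By Corollary~\ref{crl:torsion}(1) and the retractions, it is enough to
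find torsion for one $n\geq 1$ in each genus $g\leq 4$. For $g=1$ take
$n=4$ and use \eqref{eq:split}. For $g=2$ use Theorem~\ref{thm:23}.

Let $(g,p)$ be $(3,5)$ or $(4,7)$. Set $m=(g+1)(p-1)$ and $H=\zz^g$. The
$m$ commuting retractions of $\Gamma_{g,m+1}$ which kill one factor $F_g$
each split its Lyndon--Hochschild--Serre spectral sequence. The summand of
$H_m(\Gamma_{g,m+1};\zz)$ annihilated by all of them is the group of
$GL_g(\zz)$-coinvariants of $H^{\otimes m}$.

This group is finite, because $SL_g(\zz)$ is Zariski dense in
$SL_g({\mathbb C})$, whose center acts by a~nontrivial character when
$g\nmid m$. On the other hand, consider the invariant form
\[
x_1\otimes\dots\otimes x_m\mapsto
\sum_{\psi\in\mathrm{Hom}(H,\zz/p)}\psi(x_1)\cdots\psi(x_m).
\]
It equals $(-1)^g$ on a~tensor in which one basis vector occurs $2(p-1)$
times and each of the others $p-1$ times. So the coinvariants have
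$p$-torsion, and by \eqref{eq:gamma} so does $H_m(X_{g,m+1};\zz)$. \qed

\vspace{5pt}

Several questions remain. We have not determined the exact list of pairs
with torsion-free homology; the undecided ones have $g=3$ or $g=4$. Our
construction in Section~\ref{sect:4} meets the support of the cohomology
class an~even number of times, and so says nothing about the prime $2$. Does
$H_*(\da_g;\zz)$ have $2$-torsion for all large $g$? Finally, for $g\neq 8$
we have shown that $\tmgn$ is either contractible or has nonzero reduced
homology in some degree at most $4$. We do not know whether this holds in
genus $8$, where the lowest classes we construct have degree~$8$.

\end{document}
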